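\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Nm}{\mathfrak N}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gn}{\mathfrak n}
\newcommand{\eps}{\epsilon}
\newcommand{\sums}{\sideset{}{^*}\sum}
\title{The parity problem for reducible cubic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $f\in\Z[x,y]$ be reducible of degree $3$. For homogeneous $f$, we show that the sum of $\lambda(f(x,y))$ over a convex subset of $[-N,N]^2$ and a lattice coset is $O(N^{15/8+\eps})$. The exponent is one more than the abscissa of the zero-free half-plane that we use, and this relation is best possible. Without homogeneity we show that the sum is $o(N^2)$, provided that $f$ is not a polynomial in a single linear form.
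\end{abstract}
\maketitle

\section{Introduction}
Put $\lambda(n)=(-1)^{\Omega(|n|)}$ for $n\ne0$, and $\lambda(0)=0$. Given $f\in\Z[x,y]$, a convex set $S\subset[-N,N]^2$ and a coset $L$ of a subgroup of finite index in $\Z^2$, write
\[\Sigma_f(S,L)=\sum_{(x,y)\in S\cap L}\lambda(f(x,y)).\]
A conjecture going back to Chowla \cite{Ch} predicts that this is $o(N^2)$ unless $f$ is a constant times a square. Helfgott proved it for homogeneous $f$ of degree $3$ (\cite{He1}, \cite{He2}). His bound for reducible forms is
\begin{equation}\label{eq:old}
\Sigma_f(S,L)\ll_A\frac{\log\log N}{\log N}\,\frac{\operatorname{Area}(S)}{[\Z^2:L]}+\frac{N^2}{(\log N)^A}.
\end{equation}

The conjecture has since been proved for all products of linear forms (\cite{GT}, \cite{GTZ}; see \cite{Le} for bounds), and for such products times certain quadratic forms \cite{FH}. The corresponding problem for primes is treated in \cite{GS} and \cite{AW}. In degree three, any power of $\log N$ can be saved by Davenport's estimate \cite{Da} if $f$ splits, and by the method of Fouvry and Iwaniec (\cite{FI}, \cite{LSX}) for forms such as $y(x^2+y^2)$.

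Fix $\Theta\in[5/6,1)$ such that
\begin{equation}\label{eq:qrh}
L(s,\chi)\ne0\quad\text{for $\Re s>\Theta$ and every Dirichlet character $\chi$.}
\end{equation}
By Theorem 1.1 of OpenAI's recent preprint \cite{OA}, one may take $\Theta=7/8$. Baker and Harman \cite{BH} showed that (\ref{eq:qrh}) implies
\begin{equation}\label{eq:bh}
\max_\theta\Big|\sum_{n\le x}\mu(n)e(n\theta)\Big|\ll x^{(1+\Theta)/2+\eps}.
\end{equation}
For a split form summed over a box, this already gives the bound $N^{31/16+\eps}$.

We improve (\ref{eq:old}) in two ways. First (Theorems \ref{thm:split} and \ref{thm:quad}), for every reducible cubic form $f$,
\begin{equation}\label{eq:main}
\Sigma_f(S,L)\ll_{f,\eps}N^{1+\Theta+\eps},\qquad\text{and so}\qquad\Sigma_f(S,L)\ll_{f,\eps}N^{15/8+\eps},
\end{equation}
uniformly in $S$ and $L$. The exponent $1+\Theta$ is optimal for this class of forms. Indeed, for $f=xy^2$, the first bound says that $\lambda$ has sums $O(N^{\Theta+\eps})$ in every arithmetic progression. Then $L(2s,\chi^2)/L(s,\chi)$ is holomorphic for $\Re s>\Theta$, and (\ref{eq:qrh}) follows. Thus, for each $\Theta\in[5/6,1)$, the first bound in (\ref{eq:main}) holds for all reducible cubic forms if and only if (\ref{eq:qrh}) holds.

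Second (Theorem \ref{thm:inh}), we remove the hypothesis of homogeneity:
\begin{equation}\label{eq:main2}
\Sigma_f(S,L)=o(N^2)
\end{equation}
for every reducible $f\in\Z[x,y]$ of degree $3$ that is not a polynomial in one linear form. For $f$ such as $y(x^2+y^2+1)$ we save almost $(\log N)^{1/4}$, and the quadratic factor may even be replaced by any polynomial in it (Proposition \ref{prop:level}). We know of no earlier treatment of such polynomials.

Some natural statements remain beyond our reach. The case excluded from (\ref{eq:main2}) is the one-variable conjecture, which includes $x(x^2+1)$. We obtain no power saving for inhomogeneous $f$ in general, nor for a quadratic form times two linear forms. For square-free forms, the true exponent in (\ref{eq:main}) is presumably much smaller.

As in \cite{He1}, we use Cauchy's inequality to reach sums of $\lambda(x)\lambda(y)$ over lattices. The main estimate for these (Proposition \ref{prop:var} and Lemma \ref{lem:two}) loses no power of $N$ to the convex set or to the coset. The anti-sieve of \cite{He1} is replaced by an identity of Vaughan's type; the idea of taking Type I sums close to the full level when there is one linear factor comes from \cite{FI}. For (\ref{eq:main2}), the main point is that $\lambda$ of a linear factor already cancels on the level sets of the quadratic factor.

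\section{Preliminaries}
\subsection{Notation and lattices}
We write $\delta=1-\Theta$, so that $\delta\le1/6$. The value of $\eps>0$ may change from line to line. Implied constants may depend on $\eps$, $\Theta$ and $f$, but never on $S$; before \S\ref{sec:inh} they do not depend on $L$. Our changes of variables replace $N$ by $O(N)$, and we make this replacement without comment. For $a\in\Z^2$, we let $|a|$ be the sup norm and $\gcd(a)$ the gcd of the coordinates. An \emph{interval} is a set of consecutive integers.

An \emph{$m$-coset} is either the empty set or a coset of a subgroup of $\Z^2$ containing $m\Z^2$. A coset of index $m$ is an $m$-coset. Intersections of $m$-cosets, and their preimages under integral linear maps, are $m$-cosets. If $L$ has index $m$, counting by rows gives $\#(S\cap L)\ll N^2/m+N$. In proving (\ref{eq:main}) we may therefore assume that $m\le N$.

\subsection{Linear bounds}
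Fix a smooth $\phi:\mathbb R\to[0,1]$, supported in $[1/2,2]$, with $\sum_{j\ge0}\phi(n/2^j)=1$ for $n\ge1$. Put
\[M_x(\chi,t)=\sum_n\lambda(n)\chi(n)\phi(n/x)n^{-it}.\]
An asterisk restricts a sum to primitive characters.

\begin{lem}\label{lem:dir}
For $1\le x\le2N$, $1\le R\le N^{2\delta}$ and $T\ge1$,
\[\frac1{RT}\sum_{r\le R}\ \sums_{\chi\bmod r}\int_{-T}^T|M_x(\chi,t)|^2\,dt\ll xN^{2\Theta-1+\eps}.\]
\end{lem}
\begin{proof}
Gallagher's large sieve (\cite{Mo}, Theorem 7.1) bounds the left side by $O(x(R+x/(RT)))$. This suffices if $RT\ge N^{2\delta}$. Suppose, then, that $Y=RT<N^{2\delta}\le N^{1/3}$.

Let $\beta(\chi,t)\le\Theta$ be the maximum of $1/2$ and the real parts of the zeros $\rho$ of $L(s,\chi)$ with $|\Im\rho-t|\le2N^\eps$. The Borel--Carath\'eodory and three-circles theorems, applied as in \cite{Ti}, \S14.2, give $1/L(s,\chi)\ll N^\eps$ for $\Re s\ge\beta(\chi,t)+\eps$ and $|\Im s-t|\le N^\eps$. The Dirichlet series of $\lambda\chi$ is $L(2s,\chi^2)/L(s,\chi)$, and the Mellin transform of $\phi$ decays rapidly. Moving this part of the contour, we find that
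\[M_x(\chi,t)\ll x^{\beta(\chi,t)}N^{O(\eps)}.\]
Montgomery's density theorem (\cite{Mo}, Theorem 12.2) implies, for $1/2\le\sigma\le1$ and $T'\ge2$, that
\[\sum_{r\le R}\ \sums_{\chi\bmod r}N(\sigma,T',\chi)\ll(R^2T')^{3(1-\sigma)}(\log RT')^{14}.\]
So the pairs $(\chi,t)$ with $\beta(\chi,t)\ge\sigma$ have total measure $\ll N^{O(\eps)}Y^{6(1-\sigma)}$; for $\sigma=1/2$ this is trivial. Dividing the range of $\beta$ into pieces of length $\eps$, we bound the left side of the lemma by
\[xN^{O(\eps)}\max_{1/2\le\sigma\le\Theta}Y^{5-6\sigma}N^{2\sigma-1}.\]
As $Y^6\le N^2$, the maximum is attained at $\sigma=\Theta$. There $Y^{5-6\Theta}\le1$.
\end{proof}

The next lemma passes from Dirichlet polynomials to sums over intervals.
\begin{lem}\label{lem:variation}
Let $1\le x\le2N$. Let $a_n$ be supported on $[x/2,2x]$, with $|a_n|\le1$, and put $A(t)=\sum a_nn^{-it}$. For any family of disjoint intervals $I$,
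\[\sum_I\Big|\sum_{n\in I}a_n\Big|^2\ll1+\log N\sum_{T=2^j\le N^3}\frac1T\int_{-T}^T|A(t)|^2\,dt.\]
\end{lem}
\begin{proof}
We may write $I=\{n:e^{u_I}<n<e^{v_I}\}$, where $e^{u_I},e^{v_I}\in[x/4,3x]$ are half-integers and the segments $(u_I,v_I)$ are disjoint. By Perron's formula,
\[\sum_{n\in I}a_n=\sum_{T=2^j\le N^3}\big(F_T(v_I)-F_T(u_I)\big)+O(x^2/N^3).\]
Here $F_T$ is a primitive of $u\mapsto\frac1{2\pi}\int A(t)e^{itu}dt$, the integral being over $T/2<|t|\le T$ if $T\ge2$, and over $|t|\le1$ if $T=1$. Put $E_T=\int_{-T}^T|A|^2$. By Plancherel's theorem, $\|F_T'\|_2^2\ll E_T$. For $T\ge2$ we take the primitive lying in $L^2$, so that $\|F_T\|_2^2\ll E_T/T^2$. Now
\[|F(v)-F(u)|^2\ll T\int_u^v|F|^2+\frac1T\int_u^v|F'|^2.\]
This follows from Cauchy's inequality if $v-u\le1/T$, and otherwise from Sobolev's inequality on the segments of length $1/T$ at the two ends. Hence $\sum_I|F_T(v_I)-F_T(u_I)|^2\ll E_T/T$ for $T\ge2$. For $T=1$ the same holds by Cauchy's inequality, since $v_I-u_I\ll1$. We conclude by Cauchy's inequality in $T$.
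\end{proof}

Define
\[V(q)=\sum_I\sum_{a\bmod q}\Big|\sum_{\substack{n\in I\\n\equiv a\bmod q}}\lambda(n)\Big|^2,\qquad U_m(k)=\sum_{m_1|m}V(m_1k),\]
where $I$ runs over the dyadic intervals $[j2^h,(j+1)2^h)$ contained in $[-N,N]$. Every interval in $[-N,N]$ is a disjoint union of $O(\log N)$ of these. So, if for each $a$ we are given a family $\mathcal I_a$ of disjoint intervals in $[-N,N]$, then
\begin{equation}\label{eq:family}
\sum_{a\bmod q}\sum_{I\in\mathcal I_a}\Big|\sum_{\substack{n\in I\\n\equiv a\bmod q}}\lambda(n)\Big|^2\ll V(q)\log N.
\end{equation}

\begin{prop}\label{prop:var}
For all $m\ge1$ and $1\le J\le N^2$,
\[\sum_{k\le J}U_m(k)\ll\tau(m)\big(N^{2\Theta+\eps}+JN\log^2N\big).\]
\end{prop}
\begin{proof}
Let $V_H(q)$ be the part of $V(q)$ coming from intervals of length $H$. It is enough to show, for all $m$ and $H$, that $\sum_{k\le J}V_H(mk)\ll N^{2\Theta+\eps}+JN\log N$. We have
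\[V_H(q)=\frac1q\sum_{r|q}E(r),\qquad E(r)=\sum_{\substack{j\bmod r\\(j,r)=1}}\ \sum_{|I|=H}\Big|\sum_{n\in I}\lambda(n)e(jn/r)\Big|^2.\]
Write $r'=r/(r,m)$. Since $r|mk$ if and only if $r'|k$,
\begin{equation}\label{eq:rprime}
\sum_{k\le J}V_H(mk)\ll\log N\sum_{r:\,r'\le J}\frac{E(r)}{mr'}.
\end{equation}
As $r|mr'$, the fractions $j/r$ with $R/2<r'\le R$ are spaced at least $1/(mR^2)$ apart. By the large sieve, they contribute $O(N^2/(mR)+RN)$ to the last sum. Hence the terms with $mr'>N^{2\delta}$ contribute $O(N^{2\Theta}+JN)$. In the other terms, $r\le N^{2\delta}$ and $E(r)/(mr')\le E(r)/r\le V_H(r)$. It remains to prove that
\begin{equation}\label{eq:small}
\sum_{q\le N^{2\delta}}V_H(q)\ll N^{2\Theta+\eps}.
\end{equation}

By symmetry, we need only treat a family of disjoint intervals $I\subset[1,N]$. Sorting $a$ by $g=(a,q)$, we get
\[\sum_{a\bmod q}\Big|\sum_{\substack{n\in I\\n\equiv a\bmod q}}\lambda(n)\Big|^2=\sum_{gq'=q}\frac1{\varphi(q')}\sum_{\chi\bmod q'}\Big|\sum_{gn\in I}\lambda\chi(n)\Big|^2.\]
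If $\chi$ is induced by the primitive character $\chi^*$ modulo $r$, the innermost sum equals
\[\sum_{d|q'}\mu(d)\lambda\chi^*(d)\sum_{gdn\in I}\lambda\chi^*(n).\]
Apply Cauchy's inequality in $d$, put $k=gd$, and sum over the multiples $q'$ of $r$. The sum in (\ref{eq:small}) is then
\[\ll N^\eps\sum_{k\le N^{2\delta}}\ \sum_{r\le N^{2\delta}}\frac1r\sums_{\chi\bmod r}\sum_I\Big|\sum_{kn\in I}\lambda\chi(n)\Big|^2.\]
Insert the partition of unity $\phi(n/x)$, where $x=2^j\le2N/k$, and split $r$ dyadically. Lemmas \ref{lem:variation} and \ref{lem:dir} give the bound
\[N^\eps\sum_{k\le N^{2\delta}}\Big(N^{2\delta}+\frac NkN^{2\Theta-1}\Big)\ll N^{2\Theta+2\eps}.\qedhere\]
\end{proof}
The argument with $J=1$ shows that $V(q)\ll N^{2\Theta+\eps}$ for every $q$. Thus, uniformly in $a$, $q$ and the interval $I\subset[-N,N]$,
\begin{equation}\label{eq:ap}
\sum_{\substack{n\in I\\n\equiv a\bmod q}}\lambda(n)\ll N^{\Theta+\eps}.
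\end{equation}

\subsection{Bilinear bounds}
\begin{lem}\label{lem:two}
Let $a,a'\in\Z^2$ with $\Delta=|\det(a,a')|\ne0$, and let $c,c'\in\Z$. Let $L$ be an $m$-coset, and let $S$ be a convex set on which $|a\cdot b+c|\le N$ and $|a'\cdot b+c'|\le N$. Then
\[\sum_{b\in S\cap L}\lambda(a\cdot b+c)\lambda(a'\cdot b+c')\ll\log^2N\,\bigg(U_m\Big(\frac\Delta{\gcd(a)}\Big)+U_m\Big(\frac\Delta{\gcd(a')}\Big)\bigg).\]
\end{lem}
\begin{proof}
The sum is $\sum_{(x,y)\in S'\cap\Lambda}\lambda(x)\lambda(y)$, where $S'\subset[-N,N]^2$ is convex and $\Lambda$ is a coset of a lattice $\Lambda_0$. Let $q_1,q_2$ be the least positive integers with $(q_1,0),(0,q_2)\in\Lambda_0$. The kernel of $b\mapsto a'\cdot b$ is generated by $(a_2',-a_1')/\gcd(a')$, so $q_1=m_1\Delta/\gcd(a')$ for some $m_1|m$. Likewise $q_2=m_2\Delta/\gcd(a)$ with $m_2|m$.

The set $\Lambda$ is a union of products of a class modulo $q_1$ and a class modulo $q_2$. No class occurs in two of these products. Call a family of rectangles $I\times I'$ \emph{separated} if the $I$ are pairwise disjoint and so are the $I'$. By Cauchy's inequality and (\ref{eq:family}), the sum of $\lambda(x)\lambda(y)$ over the points of $\Lambda$ in a separated family is $O(\sqrt{V(q_1)V(q_2)}\log N)$. It is therefore enough to write the indicator of $S'\cap\Z^2$ as a signed sum of the indicators of $O(\log N)$ separated families.

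For this we use a bisection like that of Christ and Kiselev \cite{CK}. We may assume that $S'$ is a closed polygon. Its indicator on $\Z^2$ is then a signed sum of four indicators of regions $\{x\in I_0,\ -N\le y\le g(x)\}$ with $g$ monotone, say non-decreasing. Remove the rectangle $I_0\times[-N,g(\min I_0)]$. What remains is $\mathcal R(I_0)$, where
\[\mathcal R(I)=\{x\in I,\ g(\min I)<y\le g(x)\}.\]
If $I$ has lower and upper halves $I_-$ and $I_+$, then $\mathcal R(I)$ is the disjoint union of $\mathcal R(I_-)$, $\mathcal R(I_+)$ and the rectangle $I_+\times(g(\min I),g(\min I_+)]$. Iterate this. The rectangles produced at each stage form a separated family, and nothing remains after $O(\log N)$ stages.
\end{proof}

\subsection{A combinatorial identity}
Let $K$ be $\Q$ or a quadratic field. Write $\Nm$ for the norm, $\mu$ for the M\"obius function on ideals, and $g(\gn)=\lambda(\Nm\gn)$. We use a variant of Vaughan's identity (\cite{IK}, \S13.4) in which the term with two long variables is empty.
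\begin{lem}\label{lem:id}
Let $Y,Z\ge1$. Let $W$ be a function on non-zero ideals that vanishes for $\Nm\gn>YZ$ and satisfies $|W|\le W_0$. Then
\[\sum_\gn g(\gn)W(\gn)=-\sum_{\substack{\Nm\ga\le Y\\\Nm\gb\le Z}}\mu(\ga)g(\gb)\sum_\gm W(\ga\gb\gm)+O\big(W_0(YZ)^\eps(Z+YZ^{1/2})\big).\]
\end{lem}
\begin{proof}
Let $\mu_Y$ and $g_Z$ be the restrictions of $\mu$ and $g$ to norms at most $Y$ and $Z$, respectively. The function $(g-g_Z)*(\mu-\mu_Y)*1$ vanishes on norms up to $YZ$. In that range, therefore,
\[g=g_Z+h*\mu_Y-\mu_Y*g_Z*1,\qquad h=g*1.\]
Looking at prime powers, we see that $h$ is supported on ideals whose norm is a square. So $\sum_{\Nm\gn\le x}|h(\gn)|\ll x^{1/2+\eps}$, and the first two terms give the stated error.
\end{proof}

\section{Forms with three linear factors}
\begin{thm}\label{thm:split}
Let $f$ be a product of three non-zero linear forms in $\Z[x,y]$. Then
\[\Sigma_f(S,L)\ll N^{1+\Theta+\eps}\]
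for every convex $S\subset[-N,N]^2$ and every lattice coset $L$. The implied constant depends only on $f$, $\Theta$ and $\eps$.
\end{thm}
\begin{proof}
If two of the factors are proportional, then, away from a line, $\lambda(f)$ is a constant times $\lambda$ of the third factor. Taking that factor as a coordinate, we conclude by (\ref{eq:ap}). Otherwise, take two of the factors as coordinates. We must bound
\[\sum_{(x,y)\in S\cap L}\lambda(x)\lambda(y)\lambda(c_1x+c_2y),\]
where $c_1,c_2$ are fixed non-zero integers and $L$ is an $m$-coset with $m\ll N$.

Apply Lemma \ref{lem:id} to $\lambda(|x|)$, with $K=\Q$, $Y=Z=N^{1/2}$ and $W_0\ll N$. The error is $O(N^{7/4+\eps})$. We are left with
\[\sum_{a,b\le N^{1/2}}\mu(a)\lambda(b)\sum_{\substack{n\ne0,\,y\\(abn,y)\in S\cap L}}\lambda(y)\lambda(c_1abn+c_2y).\]

Consider first $a\le N^{2\delta}$, and put $d=ab\le N^{1/2+2\delta}$. We may include the terms with $n=0$ at a cost of $O(N)$ for each $d$. In the variables $(n,y)$, Lemma \ref{lem:two} applies with the vectors $(0,1)$ and $(c_1d,c_2)$. Here $\Delta=|c_1|d$, and the gcds are bounded. By Proposition \ref{prop:var}, the total is
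\[\ll N^\eps(N^{2\Theta}+N^{3/2+2\delta}).\]
This is acceptable because $\delta\le1/6$.

Now let $T$ be the part with $a>N^{2\delta}$ and $M/2<a\le M$, where $N^{2\delta}\le M\le N^{1/2}$. Put $u=bn$, so that $|u|\ll N/M$. Cauchy's inequality in $(u,y)$ gives
\[T^2\ll\frac{N^{2+\eps}}M\sum_{M/2<a,a'\le M}\Big|\sum_{\substack{u,y\\(au,y),(a'u,y)\in S\cap L}}\lambda(c_1au+c_2y)\lambda(c_1a'u+c_2y)\Big|.\]
The terms with $a=a'$ contribute $O(N^2)$ to the double sum. To the others we apply Lemma \ref{lem:two}, with $\Delta=|c_1c_2(a-a')|$ and gcds dividing $c_2$. Each argument of $U_m$ is $O(M)$ and arises $O(M)$ times. By Proposition \ref{prop:var}, these terms contribute $O(N^\eps M(N^{2\Theta}+MN))$. Hence
\[T\ll N^\eps\big(N^2M^{-1/2}+N^{1+\Theta}+M^{1/2}N^{3/2}\big)\ll N^{1+\Theta+\eps}.\qedhere\]
\end{proof}

\section{Forms with a linear and a quadratic factor}
Let $f=\ell\cdot Q$, where $Q=\alpha x^2+\beta xy+\gamma y^2$ is irreducible of discriminant $D$. Let $K=\Q(\sqrt D)$. Then $\alpha Q(x,y)$ is the norm of $z=\alpha x+\frac12(\beta+\sqrt D)y\in\mathcal O_K$. Identify $\mathcal O_K$ with $\Z^2$, and transfer $S$, $L$ and a suitable integer multiple of $\ell$ to the variable $z$. This gives
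\[\Sigma_f(S,L)=\pm\sum_\gn g(\gn)W(\gn),\qquad W(\gn)=\sum_{(z)=\gn}w(z),\qquad w(z)=1_{S\cap L}(z)\lambda(\ell(z)).\]
Now $\ell:\mathcal O_K\to\Z$ is a non-zero linear map and $L$ is an $m$-coset with $m\ll N$. The function $W$ is supported on norms $O(N^2)$. Counting units, we see that $W\ll\log N$.

Fix integral representatives $\gc$ of the ideal classes, and a $\Z$-basis of each $\gc^{-1}$. Each ideal $\ga$ with $M/2<\Nm\ga\le M\ll N^2$ can be written as $a\gc^{-1}$, where $a\in\gc$ has both conjugates of size $\asymp M^{1/2}$. Choose one such $a$ for each $\ga$. For any coefficients $\beta(\gb)$,
\begin{equation}\label{eq:param}
\sum_\gb\beta(\gb)W(\ga\gb)=\sum_{b\in\gc^{-1},\,b\ne0}\beta(b\gc)\,w(ab).
\end{equation}
We may treat each $\gc$ separately. Identify $b$ with its coordinate vector, and identify $a$ with the vector $(a_1,a_2)\in\Z^2$ for which $\ell(ab)=a_1b_1+a_2b_2$. Distinct $a$ give distinct non-zero vectors, because $K$ is a field. On the support of $w(ab)$,
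\[|a|\le A,\quad|b|\le B,\qquad\text{where }A\asymp M^{1/2},\quad B\asymp N/M^{1/2},\quad A,B\ge1.\]
For fixed $a$, the condition $ab\in S\cap L$ confines $b$ to a convex set and an $m$-coset. Note also that $w(0)=0$.

\begin{lem}\label{lem:I}
For $1\le M\le N^2$,
\[\sum_{M/2<\Nm\ga\le M}\Big|\sum_\gm W(\ga\gm)\Big|\ll N^\eps\big(N^{1+\Theta}+M^{1/4}N^{3/2}\big).\]
\end{lem}
\begin{proof}
We must bound $\sum_a|\sum_bw(ab)|$. By symmetry, assume that $|a_2|\le q=|a_1|$. For fixed $a$ and $b_2$, the number $a_1b_1+a_2b_2$ runs over the intersection of an interval with a class modulo $m_1q$, for some $m_1|m$. This class lies in the class of $a_2b_2$ modulo $q$. So the sum over $b_1$ is at most $E(q,a_2b_2)$ in absolute value, where
\[E(q,r)=\max_{m_1|m}\ \max_{r'\equiv r\bmod q}\ \max_I\Big|\sum_{\substack{n\in I\\n\equiv r'\bmod m_1q}}\lambda(n)\Big|\]
and $I$ runs over intervals of integers of size $O(N)$. By (\ref{eq:family}),
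\[\sum_{r\bmod q}E(q,r)^2\ll U_m(q)\log N.\]

Since $|a_2b_2|\le qB$, the divisor bound shows that $O(BN^\eps)$ pairs $(a_2,b_2)$ have a non-zero product lying in a given class modulo $q$. There are $O(B+q)$ pairs with product zero, and $qE(q,0)\ll N$. Therefore
\[\sum_a\Big|\sum_bw(ab)\Big|\ll AN+BN^\eps\sum_{q\le A}\sum_{r\bmod q}E(q,r)\ll AN+ABN^\eps\Big(\sum_{q\le A}U_m(q)\Big)^{1/2}.\]
By Proposition \ref{prop:var}, this is $O(N^\eps(N^{1+\Theta}+A^{1/2}N^{3/2}))$.
\end{proof}

\begin{lem}\label{lem:II}
Let $1\le M\ll N$ and $M'\ge1$. For any coefficients of absolute value at most $1$,
\[\sum_{\substack{M/2<\Nm\ga\le M\\\Nm\gb\le M'}}\alpha(\ga)\beta(\gb)W(\ga\gb)\ll N^\eps\Big(N\min(M',N^2/M)^{1/2}+N^{1+\Theta}+M^{1/2}N^{3/2}\Big).\]
\end{lem}
\begin{proof}
At most $O(\min(M'\log N,N^2/M))$ elements $b$ occur in (\ref{eq:param}). By Cauchy's inequality, it suffices to show that
\begin{equation}\label{eq:second}
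\sum_{a,a'}\Big|\sum_bw(ab)w(a'b)\Big|\ll N^\eps\big(N^2+MN^{2\Theta}+M^2N\big).
\end{equation}
There are $O(A^2N^\eps)$ pairs with $\det(a,a')=0$, and each contributes $O(B^2)$. To the other pairs we apply Lemma \ref{lem:two}.

We claim that each $k\ge1$ arises as $|\det(a,a')|/\gcd(a')$ for only $O(A^2N^\eps)$ pairs. Write $a'=da''$ with $d=\gcd(a')$. Then $a_1a_2''-a_2a_1''=\pm k$, and one of the two products is non-zero. The factors of the other product can be chosen in $O(A^2/d)$ ways, after which the divisor bound applies. Summing over $d\le A$ proves the claim. The same bound holds with $\gcd(a)$ in place of $\gcd(a')$. As $k\le2A^2\ll M$, Proposition \ref{prop:var} gives (\ref{eq:second}).
\end{proof}

\begin{thm}\label{thm:quad}
Let $f\in\Z[x,y]$ be the product of a non-zero linear form and an irreducible quadratic form. Then
\[\Sigma_f(S,L)\ll N^{1+\Theta+\eps}\]
for every convex $S\subset[-N,N]^2$ and every lattice coset $L$. The implied constant depends only on $f$, $\Theta$ and $\eps$.
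\end{thm}
\begin{proof}
Apply Lemma \ref{lem:id} with $Y=N^{1-2\delta}$ and $Z\asymp N^{1+2\delta}$. The error is $O(N^{3/2+\eps})$. We divide the triple sum into three parts, and split the short variable dyadically in each. All the coefficients that arise are $O(N^\eps)$. Our target is $N^{2-\delta+\eps}$.

If $\Nm\ga>N^{2\delta}$, we use Lemma \ref{lem:II} for the factorization $\ga\cdot\gb\gm$. Since $N^{2\delta}\le M\le N^{1-2\delta}$, each of its three terms is $O(N^{2-\delta+\eps})$.

In the remaining terms, put $\gd=\ga\gb$, so that $\Nm\gd\ll N^{1+4\delta}$. The part with $\Nm\gd\le N^{2-4\delta}$ is $O(N^{2-\delta+\eps})$ by Lemma \ref{lem:I}.

Finally, if $\Nm\gd>N^{2-4\delta}$, then $\Nm\gm\ll N^{4\delta}$. We use Lemma \ref{lem:II} for the factorization $\gm\cdot\gd$, with $M\ll N^{4\delta}$ and $M'\ll N^{1+4\delta}$. It gives $O(N^\eps(N^{3/2+2\delta}+N^{1+\Theta}))$, and $3/2+2\delta\le2-\delta$.
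\end{proof}

\noindent{\bf Remark.} With a second linear factor, we have no analogue of Lemma \ref{lem:I} for $M$ close to $N$. This is essentially the Type I problem left open by Green and Sawhney (\cite{GS}, \S1).

\section{Inhomogeneous polynomials}\label{sec:inh}
From now on we take $\Theta=7/8$. The coset $L$ is fixed, and implied constants may depend on it. We consider $f=\ell\cdot P$, where $\ell$ and $P$ have degrees $1$ and $2$, with leading forms $\ell_0$ and $Q$. Let $D$ be the discriminant of $Q$.

\subsection{Cancellation on level sets}
The generic case needs nothing about $\lambda(P)$. Cancellation among the lattice points of a circle has been exploited before, for their angular distribution \cite{EH}. Here we obtain it by parametrizing pairs of points on a conic by reflections.

\begin{prop}\label{prop:level}
Suppose that $D\ne0$ and that $\ell_0$ does not divide $Q$ over $\Q$. Then
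\[\sum_n\Big|\sum_{\substack{v\in S\cap L\\P(v)=n}}\lambda(\ell(v))\Big|\ll
\begin{cases}N^2(\log\log N)^{1/2}(\log N)^{-1/4}&\text{if $D$ is not a square,}\\
N^2(\log N)^{-1/24}&\text{if $D$ is a square.}\end{cases}\]
In particular, the same bounds hold for $\Sigma_f(S,L)$ when $f=\ell\cdot G(P)$, for any $G\in\Z[t]$.
\end{prop}
\begin{proof}
Translate the centre of $P$ to the origin and clear denominators. We may then assume that $P=Q=\alpha x^2+\beta xy+\gamma y^2$ and that $L$ is an $m$-coset. Put $w(v)=1_{S\cap L}(v)\lambda(\ell(v))$.

If $D$ is not a square, then primes with $(D/p)=-1$ divide the values of $Q$ to even powers. By an upper-bound sieve, $Q$ takes $O(N^2(\log N)^{-1/2})$ values on $[-N,N]^2$. If $D$ is a square, $Q$ is a product of linear forms, and it takes $O(N^2(\log N)^{-0.086})$ values by Ford's bound for the multiplication table \cite{Fo}. By Cauchy's inequality, it suffices to prove that
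\begin{equation}\label{eq:moment}
\sum_{Q(v)=Q(v')}w(v)w(v')\ll N^2\log\log N.
\end{equation}

The terms with $v=\pm v'$ contribute $O(N^2)$. In the others, $v+v'$ and $v-v'$ are non-zero and orthogonal with respect to $Q$. Write $v+v'=se$, with $e$ primitive and $s\ge1$. The line orthogonal to $e$ is spanned by
\[e^*=(-\beta e_1-2\gamma e_2,\ 2\alpha e_1+\beta e_2).\]
The map $e\mapsto e^*$ has determinant $-D$, so $\gcd(e^*)$ divides $D$. Hence
\[2Dv=Dse+te^*,\qquad2Dv'=Dse-te^*\]
for a unique integer $t\ne0$. Conversely, every triple $(e,s,t)$ for which these formulae give integral $v,v'$ yields such a pair. On the support of our sum, $s,|t|\ll N/|e|$.

Put $\ell_1(e)=\ell_0(e^*)$. The kernel of $\ell_0$ is not isotropic, so $\kappa=\det(\ell_0,\ell_1)\ne0$. For $v,v'\in S\cap L$, we have
\begin{equation}\label{eq:refl}
w(v)w(v')=\lambda\big(Ds\ell_0(e)+t\ell_1(e)+c\big)\,\lambda\big(Ds\ell_0(e)-t\ell_1(e)+c\big),
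\end{equation}
where $c=2D\ell(0)$. If either $e$ or $(s,t)$ is fixed, the condition $v,v'\in S\cap L$ confines the other to a convex set and a $2|D|m$-coset.

Let $H=(\log N)^6$. The triples with $N^{1/2}/H<|e|\le N^{1/2}H$ number $O(N^2\log H)$, which is acceptable. There remain two ranges.

\emph{Small $e$.} Let $|e|\le N^{1/2}/H$. Put $(i,j)=(\ell_0(e),\ell_1(e))$; this pair determines $e$. The $O(1)$ primitive $e$ with $ij=0$ contribute $O(N^2)$. For the other $e$, let $T(i,j)$ be the sum over $(s,t)$. The restrictions $s\ge1$ and $t\ne0$ divide its range into two convex sets. Lemma \ref{lem:two} applies with the vectors $(Di,\pm j)$. It bounds $T(i,j)$ in terms of $U_{2|D|m}(k)$, where $k=2|Dij|/\gcd(Di,j)$.

\emph{Large $e$.} Let $|e|>N^{1/2}H$, so that $s,|t|\ll N^{1/2}/H$. Put $(i,j)=(s,t)$. Detect the primitivity of $e$ by M\"obius inversion, and let $T_d(i,j)$ be the sum over $e\in d\Z^2$. Trivially,
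\[T_d(i,j)\ll\frac{N^2}{d^2(i^2+j^2)},\]
so the terms with $d>\log N$ contribute $O(N^2)$ in total. For $d\le\log N$, the range of $e$ is a disjoint union of four convex sets. Lemma \ref{lem:two} applies with the vectors $Di\ell_0\pm j\ell_1$ and the modulus $2|D|md$. Here $\Delta=2|D\kappa ij|$, and the gcd of either vector divides both $D\kappa i$ and $\kappa j$.

In both ranges, then, we have sums $T_d(i,j)$ (with $d=1$ in the first range), indexed by non-zero integers $i,j\ll N^{1/2}/H$. They satisfy the trivial bound just displayed, as well as
\[T_d(i,j)\ll\log^2N\,\big(U_{2|D|md}(k)+U_{2|D|md}(k')\big).\]
Each of $k$ and $k'$ is a multiple of $i$ and of $j$, and a divisor of $2D\kappa ij$. The pairs with $\tau(i)\tau(j)>\log^3N$ contribute
\[\ll\sum_d\frac{N^2}{d^2\log^3N}\sum_{i,j}\frac{\tau(i)\tau(j)}{i^2+j^2}\ll N^2.\]
For the other pairs, $\tau(k)\ll\log^3N$, so each value of $k$ arises $O(\log^6N)$ times; the same is true of $k'$. Also $k,k'\ll N/H^2$. By Proposition \ref{prop:var}, these pairs contribute
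\[\ll\log^8N\sum_{d\le\log N}\tau(d)\big(N^{2\Theta+\eps}+N^2H^{-2}\log^2N\big)\ll N^2.\]
This proves (\ref{eq:moment}).
\end{proof}

\subsection{The degenerate cases}
Here we must use the multiplicativity of $\lambda(P)$. We do so through a form of the criterion of K\'atai \cite{Ka} and of Bourgain, Sarnak and Ziegler \cite{BSZ}. Let $\mathcal P$ be the set of primes $p$ with $(\log N)^6<p\le e^{\sqrt{\log N}}$.

\begin{lem}\label{lem:katai}
Let $P=xy+c$ with $c\ne0$, or $P=R(x)+\gamma y$ with $\deg R=2$ and $\gamma\ne0$. Let $w:\Z^2\to[-1,1]$ be supported on $[-N,N]^2$, and put $G(n)=\sum_{P(v)=n}w(v)$. Suppose that, for some fixed $\eta>0$,
\begin{equation}\label{eq:off}
\sum_bG(pb)G(p'b)\ll N^{2-\eta}\qquad\text{for all distinct }p,p'\in\mathcal P.
\end{equation}
Then $\sum_n\lambda(n)\psi(n)G(n)=o(N^2)$ for every fixed periodic function $\psi$.
\end{lem}
\begin{proof}
Let $h=\sum_{p\in\mathcal P}1/p$, which tends to infinity. Let $\omega(n)$ count the primes of $\mathcal P$ dividing $n$. The density of $v$ with $p|P(v)$ is $1/p+O(1/p^2)$, and these conditions are independent for distinct primes. So
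\[\sum_{|v|\le N}(\omega(P(v))-h)^2\ll N^2h.\]
Our sum is therefore
\[-\frac1h\sum_{p\in\mathcal P}\sum_b\lambda(b)\psi(pb)G(pb)+O(N^2h^{-1/2}).\]

We have $G(0)\ll N^{1/2}$ and $\sum_nG(n)^2\ll N^2\log^3N$. For $xy+c$, this follows from the second moment of the divisor function. For $R(x)+\gamma y$, it holds because only $O(N\log N)$ pairs $(x,x')$ have $R(x)-R(x')\ll N$.

Restrict $p$ to a range $(X,2X]$ with $X\ge(\log N)^6$, and to a class modulo the period of $\psi$. Then $\psi(pb)$ depends only on $b$. By Cauchy's inequality in $b$, the square of this part of the double sum is
\[\ll\frac{N^2}X\sum_{p,p'}\sum_bG(pb)G(p'b)\ll\frac{N^2}X\big(N^2\log^4N+X^2N^{2-\eta}\big).\]
Taking square roots and summing over the ranges, we obtain $O(N^2/\log N)$.
\end{proof}

We quote two further results. The first is a special case of Corollary 1 of Bettin and Chandee \cite{BC}, which sharpens a theorem of Duke, Friedlander and Iwaniec \cite{DFI}. Let $X,N_1,N_2$ be of size $N^{1+o(1)}$. Let $\alpha_{n_1}$ and $\beta_{n_2}$ be bounded and supported on $[N_1/2,N_1]$ and $[N_2/2,N_2]$, and let $\Phi$ be a fixed smooth function supported in $[1/2,1]$. Then, for $0\ne h=N^{o(1)}$,
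\begin{equation}\label{eq:bc}
\begin{aligned}
&\sum_{m_1n_2-m_2n_1=h}\alpha_{n_1}\beta_{n_2}\Phi\Big(\frac{m_1}X\Big)\Phi\Big(\frac{m_2}X\Big)\\
&\qquad=\sum_{(n_1,n_2)|h}\frac{(n_1,n_2)}{n_1n_2}\alpha_{n_1}\beta_{n_2}\int\Phi\Big(\frac{t+h}{n_2X}\Big)\Phi\Big(\frac t{n_1X}\Big)dt+O(N^{39/20+\eps}).
\end{aligned}
\end{equation}
The second follows from Theorem 1.3 of Matom\"aki, Radziwi\l\l\ and Tao \cite{MRT}. If $H\le X$ and $H\to\infty$, then, for fixed $q$ and $r$,
\begin{equation}\label{eq:mrt}
\sum_{|n|\le X}\Big|\sum_{\substack{n\le k<n+H\\k\equiv r\bmod q}}\lambda(k)\Big|=o(HX).
\end{equation}

\begin{thm}\label{thm:inh}
Let $f\in\Z[x,y]$ be reducible of degree $3$, and suppose that $f$ is not a polynomial in a single linear form. Fix a lattice coset $L$. Then $\Sigma_f(S,L)=o(N^2)$ as $N\to\infty$, uniformly over convex sets $S\subset[-N,N]^2$.
\end{thm}
\begin{proof}
Write $f=\ell\cdot P$. By Proposition \ref{prop:level}, we may assume either that $D\ne0$ and $\ell_0|Q$, or that $D=0$. After each change of variables, $m$ denotes a fixed integer such that $L$ is an $m$-coset.

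\smallskip
\emph{Case 1: $D\ne0$ and $\ell_0|Q$.} In suitable coordinates, $\ell$ depends only on $y$, and $P=qx+R(y)$, where $q=By+C$ and $B\ne0$. Division with remainder gives $B^2P=q\cdot(B^2x+R_1(y))+c$, with $R_1\in\Z[y]$ of degree at most $1$. Taking the two factors as coordinates, we must bound
\[\sum_{(q,x)\in S\cap L}\lambda(\kappa q+\sigma)\lambda(qx+c),\qquad\kappa\ne0.\]
If $c=0$, we sum over $x$ first and use (\ref{eq:ap}). Suppose that $c\ne0$.

Write $q=q_1q_2$, where $q_1\ge1$, every prime factor of $q_1$ divides $m$, and $(q_2,m)=1$. The density of the $q$ with $q_1>K$ tends to $0$ as $K\to\infty$, so we may fix $q_1$. Fix also the class of $q_2$ modulo $mq_1$ and the class $r$ of $x$ modulo $m$. Put $x_2=q_1x$. The condition $x_2\equiv q_1r\bmod mq_1$ is then equivalent to a fixed congruence on $q_2x_2+c$ modulo $mq_1$.

Rename $(q_2,x_2)$ as $(q,x)$. At the cost of an arbitrarily small multiple of $N^2$, replace $S$ by a bounded number of boxes away from the axes, with smooth cutoffs in $x$. After changing signs where necessary, we are left with sums
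\[\sum_n\lambda(n)\psi(n)G(n),\qquad G(n)=\sum_{qx+c=n}\alpha(q)\Phi(x/X).\]
Here $\psi$ is periodic, $X\asymp N$, and $\Phi$ is as in (\ref{eq:bc}). The function $\alpha(q)$ equals $\lambda(\kappa q+\sigma)$ on an arithmetic progression contained in $[X'/2,X']$, where $X'\asymp N$, and vanishes elsewhere.

It remains to verify (\ref{eq:off}). Its left side is the sum of $\alpha(q)\alpha(q')\Phi(x/X)\Phi(x'/X)$ over the solutions of
\[p'qx-pq'x'=h,\qquad h=c(p-p')\ne0.\]
Apply (\ref{eq:bc}) with $n_2=p'q$ and $n_1=pq'$. In the main term, write
\[(n_1,n_2)1_{(n_1,n_2)|h}=\sum_{d|(n_1,n_2)}\theta(d),\qquad|\theta(d)|\le|h|\tau(d).\]
Fix $q'$, a divisor $d$ of $pq'$, and $t\ll N^{2+\eps}$. Then $q$ runs over an arithmetic progression, with a weight $q^{-1}\Phi((t+h)/(p'qX))$ whose size and total variation are $O(1/N)$. By (\ref{eq:ap}), the sum over $q$ is $O(N^{\Theta-1+\eps})$. So the main term is $O(N^{1+\Theta+\eps})$, and Lemma \ref{lem:katai} applies.

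\smallskip
\emph{Case 2: $D=0$.} In suitable coordinates, $P=R(x)+\gamma y$ with $\deg R=2$.

Suppose first that $\ell$ depends only on $x$. Then $\gamma\ne0$, by our hypothesis on $f$. For each $x$, the values of $P$ on $S\cap L$ fill the intersection of an interval $I_x$ with a class to a bounded modulus, and $I_x$ lies within $O(N)$ of $R(x)$. Fix $\eta>0$ and discard the $x$ with $|x|\le\eta N$. Each integer lies in $O(1/\eta)$ of the remaining $I_x$. Averaging over translates by up to $H=N^{1/2}$ and using (\ref{eq:mrt}) with $X\asymp N^2$, we bound our sum by
\[O(\eta N^2+NH)+o(N^2/\eta).\]
Now let $\eta\to0$.

Otherwise we may take $\ell$ itself as the coordinate $y$. After multiplication by a constant, $P$ keeps the shape $R(x)+\gamma y$. If $\gamma=0$, we sum over $y$ first and use (\ref{eq:ap}). If $\gamma\ne0$, we apply Lemma \ref{lem:katai} with $w(x,y)=1_{S\cap L}(x,y)\lambda(y)$. The left side of (\ref{eq:off}) is the sum of $\lambda(y)\lambda(y')$ over the points $(x,y),(x',y')\in S\cap L$ with
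\[\gamma(p'y-py')=pR(x')-p'R(x).\]
Completing the square turns the right side into a multiple of a norm from $\Q(\sqrt{pp'})$, plus a constant. It therefore takes each value for only $O(N^\eps)$ pairs $(x,x')$. Hence our sum is
\begin{equation}\label{eq:ck}
\ll N^\eps\sum_{|k|\le N^{1+\eps}}\ \max_{I,r,r'}|C(k;I,r,r')|,
\end{equation}
where $I\subset[-N,N]$ is an interval and $C(k;I,r,r')$ is the sum of $\lambda(y)\lambda(y')$ over
\[p'y-py'=k,\qquad y\in I,\qquad|y'|\le N,\qquad y\equiv r,\ y'\equiv r'\bmod m.\]
Since $\lambda$ is the convolution of $\mu$ with the indicator of the squares, (\ref{eq:bh}) holds for $\lambda$. It therefore holds for $\lambda$ restricted to a residue class. Using this for $y'$ and Parseval's identity for $y$, we get
\[\sum_k|C(k;I,r,r')|^2\ll N^{15/8+\eps}|I|.\]
A decomposition into dyadic intervals gives $\sum_k\max_{I,r,r'}|C(k;I,r,r')|^2\ll N^{23/8+\eps}$. By Cauchy's inequality, (\ref{eq:ck}) is $O(N^{31/16+\eps})$. Thus (\ref{eq:off}) holds, and the proof is complete.
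\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} N. Achenjang and K. Woo, Prime values of linear forms and a quadratic form: one proof and two arithmetic applications, arXiv:2611.16062.
\bibitem{BH} R. C. Baker and G. Harman, Exponential sums formed with the M\"obius function, \emph{J. London Math. Soc.} (2) 43 (1991), 193--198.
\bibitem{BC} S. Bettin and V. Chandee, Trilinear forms with Kloosterman fractions, \emph{Adv. Math.} 328 (2018), 1234--1262.
\bibitem{BSZ} J. Bourgain, P. Sarnak and T. Ziegler, Disjointness of Moebius from horocycle flows, in \emph{From Fourier analysis and number theory to Radon transforms and geometry}, Springer, 2013, 67--83.
\bibitem{Ch} S. Chowla, \emph{The Riemann hypothesis and Hilbert's tenth problem}, Gordon and Breach, 1965.
\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to filtrations, \emph{J. Funct. Anal.} 179 (2001), 409--425.
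\bibitem{Da} H. Davenport, On some infinite series involving arithmetical functions (II), \emph{Quart. J. Math.} 8 (1937), 313--320.
\bibitem{DFI} W. Duke, J. Friedlander and H. Iwaniec, Representations by the determinant and mean values of $L$-functions, in \emph{Sieve methods, exponential sums, and their applications in number theory}, Cambridge Univ. Press, 1997, 109--115.
\bibitem{EH} P. Erd\H os and R. R. Hall, On the angular distribution of Gaussian integers with fixed norm, \emph{Discrete Math.} 200 (1999), 87--94.
\bibitem{Fo} K. Ford, The distribution of integers with a divisor in a given interval, \emph{Ann. of Math.} 168 (2008), 367--433.
\bibitem{FI} \'E. Fouvry and H. Iwaniec, Gaussian primes, \emph{Acta Arith.} 79 (1997), 249--287.
\bibitem{FH} N. Frantzikinakis and B. Host, Higher order Fourier analysis of multiplicative functions and applications, \emph{J. Amer. Math. Soc.} 30 (2017), 67--157.
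\bibitem{GS} B. Green and M. Sawhney, Primes of the form $p^2+nq^2$, arXiv:2410.04189.
\bibitem{GT} B. Green and T. Tao, The M\"obius function is strongly orthogonal to nilsequences, \emph{Ann. of Math.} 175 (2012), 541--566.
\bibitem{GTZ} B. Green, T. Tao and T. Ziegler, An inverse theorem for the Gowers $U^{s+1}[N]$-norm, \emph{Ann. of Math.} 176 (2012), 1231--1372.
\bibitem{He1} H. A. Helfgott, The parity problem for reducible cubic forms, arXiv:math/0408142.
\bibitem{He2} H. A. Helfgott, The parity problem for irreducible cubic forms, arXiv:math/0501177.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.
\bibitem{Ka} I. K\'atai, A remark on a theorem of H. Daboussi, \emph{Acta Math. Hungar.} 47 (1986), 223--225.
\bibitem{LSX} P. C.-H. Lam, D. Schindler and S. Y. Xiao, On prime values of binary quadratic forms with a thin variable, \emph{J. London Math. Soc.} (2) 102 (2020), 749--772.
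\bibitem{Le} J. Leng, Efficient equidistribution of nilsequences, arXiv:2312.10772.
\bibitem{MRT} K. Matom\"aki, M. Radziwi\l\l\ and T. Tao, An averaged form of Chowla's conjecture, \emph{Algebra Number Theory} 9 (2015), 2167--2196.
\bibitem{Mo} H. L. Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math. 227, Springer, 1971.
\bibitem{OA} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$, preprint, 30 September 2026, \texttt{github.com/openai/math}.
\bibitem{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford Univ. Press, 1986.
\end{thebibliography}
\end{document}
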